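# A vortex dipole proof of generic vorticity gradient growth for the two-dimensional Euler equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alazard and Said proved that, for $2<p<\infty$, a generic initial vorticity in $W^{1,p}(\mathbb T^2)$ generates an Euler flow whose vorticity gradient is unbounded in $L^p$. We give a short proof by a different mechanism. A tiny vortex dipole propels itself through the surrounding fluid, and this is incompatible with a uniformly Lipschitz flow map. The only quantity we track is the area of a triangle. The same proof gives a power rate of growth and applies in smooth simply connected bounded domains.

## 1. Introduction

Consider the Euler equation on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$,
$$
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega .
$$
Fix a real number $p>2$. Let $E$ be the Banach space of mean-zero functions in $W^{1,p}(\mathbb T^2)$, with norm $\|f\|_E=\|\nabla f\|_p$. Write $\omega^f$ for the solution with initial vorticity $f$, and $\Phi^f_t$ for its flow map.

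**Theorem 1** (Alazard–Said [1, Theorem 1.1]). *The set of $f\in E$ such that $\sup_{t\ge0}\|\nabla\omega^f(t)\|_p=\infty$ is a dense $G_\delta$ subset of $E$.*

### Previous work

Theorem 1 confirms a conjecture of Yudovich; see [13, 15]. Earlier results on generic or widespread growth used a boundary [13, 15], a symmetry class [5], or closeness to a stable steady state [3, 4]. Koch [10] showed that unbounded stretching by the flow map can be converted into growth of the vorticity by perturbing the data. Baire's theorem was used for norm growth by Hani [7], and was combined with Koch's argument by Drivas and Elgindi [3].

The only proof of Theorem 1 that we know is the one in [1]. Besides Baire's theorem, it has three parts.

1. A sum-of-squares identity is proved for the time derivative of $\int f\theta_t$, where $\theta_t$ is the lifted angle in the polar decomposition of $D\Phi^f_t$ (§5.3 of [1]).
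2. If $D\Phi_t^f$ is bounded, then $\theta_t=O(\log t)$. This uses the winding of material chords, periodicity, and a Hölder estimate for $D\Phi_t^f$ (§5.4).
3. A version of Koch's argument is carried out using quantitative stability estimates in fractional Sobolev spaces (§8 and Appendix A).

### What is new

We replace parts 1 and 2 by one elementary computation, Lemma 3. Baire's theorem does not require every solution to stretch without bound. It is enough to rule out a common bound on $D\Phi_t^f$ for all $f$ in a ball of $E$, so we may choose the data.

We add to a smooth vorticity two tiny vortices with circulations $\pm\Gamma$. We then follow the triangle formed by their centres and one nearby fluid particle. If $D\Phi_t^f$ stays bounded, the vortices stay small and well separated. At their scale the background velocity is almost affine and is divergence-free, so it hardly changes areas. The vortex pair, however, moves perpendicularly to the segment joining its centres, with speed close to $\Gamma/(2\pi\cdot\text{separation})$. The area of the triangle therefore grows at a rate close to $\Gamma/4\pi$, whatever its shape. This is impossible, because its sides stay bounded.

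No polar decomposition, virial identity or winding estimate is needed. We also reduce part 3 to a short limiting argument, Lemma 2, by working in Lagrangian coordinates. No fractional Sobolev space appears, and no result of [1] is used.

The outer scheme, Koch's argument followed by Baire's theorem, is that of [1, 3]. The use of centres of vorticity to cancel self-interaction is classical in the theory of concentrated vortices [12, Chapter 4]. Choi and Jeong [2] used the motion of a dipole to prove gradient growth near the Lamb dipole in the plane, relying on its orbital stability. Here no stability theorem is needed, since the bound to be contradicted holds the dipole together.

The argument is local and its constants are explicit. As a result it also gives the following stronger statement.

**Theorem 2.** *Let $\kappa=1/(12p)$. The set of $f\in E$ such that*
$$
\sup_{t\ge0}\,(1+t)^{-\kappa}\|\nabla\omega^f(t)\|_p=\infty
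$$
*is a dense $G_\delta$ subset of $E$. The same holds with $E=W^{1,p}(\Omega)$ for the Euler equation in any smooth, bounded, simply connected domain $\Omega\subset\mathbb R^2$ with impermeable boundary.*

The theorems of [1] give no rate for the vorticity gradient. An extension to bounded domains is mentioned there without a statement or proof. On the other hand, [1] also treats the spaces $C^1$ and $H^s$ and the whole plane, and proves unbounded stretching for every nonzero datum on $\mathbb T^2$. We do not reprove those further results.

Sections 2–4 contain the complete proof of Theorem 1. Section 5 proves Theorem 2.

## 2. Preliminaries

We write $z^\perp=(-z_2,z_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $a\wedge b=a_1b_2-a_2b_1$. Matrices carry the operator norm, and $B(z,R)$ is an open disc. The Biot–Savart kernel of the plane is $K(z)=z^\perp/(2\pi|z|^2)$. It satisfies
$$
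K(-z)=-K(z),\qquad |K(z)|=\frac1{2\pi|z|},\qquad z\wedge K(z)=\frac1{2\pi}. \tag{1}
$$
We regard functions on $\mathbb T^2$ as periodic functions on $\mathbb R^2$, and flow maps as maps of $\mathbb R^2$.

We quote two textbook facts.

**(I) Classical solutions** ([9, 14]; see [11, Chapter 4] and [12, Chapter 2]). Let $0<\gamma<1$. Every mean-zero $f\in C^\gamma(\mathbb T^2)$ generates a unique global solution, with $u$ and $Du$ continuous. The maps $\Phi^f_t$ are area-preserving $C^1$ diffeomorphisms, and
$$
\omega^f(t)\circ\Phi^f_t=f,\qquad \|u(t)\|_\infty\le C\|f\|_\infty .
$$
Moreover, $\sup_{0\le t\le T}\|u(t)\|_{C^{1,\gamma}}$ is bounded in terms of $T$, $\gamma$ and an upper bound for $\|f\|_{C^\gamma}$.

By Morrey's inequality, this applies to $f\in E$ with $\gamma=1-2/p$.

**(II) Interior estimate for the Laplacian** ([6, Theorem 3.9], applied to mollifications). Let $0<\beta<1$. If $w$ and its distributional Laplacian are bounded on $B(z,R)$, then
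$$
[Dw]_{C^\beta(B(z,R/2))}\le C_\beta R^{-1-\beta}\Big(\|w\|_{L^\infty(B(z,R))}+R^2\|\Delta w\|_{L^\infty(B(z,R))}\Big).
$$

We need only a qualitative form of continuous dependence.

**Lemma 1.** *Let $f_n,f\in E$. If $(f_n)$ is bounded in $E$ and $f_n\to f$ uniformly, then $D\Phi_t^{f_n}\to D\Phi_t^f$ uniformly for each $t\ge0$.*

*Proof.* Let $u_n$ and $u$ be the velocities. The usual energy inequality
$$
\frac{d}{dt}\|u_n-u\|_2^2\le2\|Du\|_\infty\|u_n-u\|_2^2
$$
gives $u_n\to u$ in $C([0,t];L^2)$. By (I), the $u_n$ are uniformly bounded in $C^{1,\gamma}$ on $[0,t]$. Interpolation gives $u_n\to u$ in $C([0,t];C^1)$. Now apply Grönwall's lemma to $\partial_t\Phi=u\circ\Phi$, and then to $\partial_tD\Phi=(Du\circ\Phi)D\Phi$. ∎

Since $\det D\Phi_t^f=1$, the chain rule gives $(\nabla^\perp\omega^f(t))\circ\Phi^f_t=D\Phi^f_t\,\nabla^\perp f$. Hence
$$
\|\nabla\omega^f(t)\|_p=\|D\Phi_t^f\,\nabla^\perp f\|_p. \tag{2}
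$$
By Lemma 1, for fixed $t$ this is a continuous function of $f\in E$. Therefore the sets
$$
F_N=\{f\in E:\ \|\nabla\omega^f(t)\|_p\le N\ \text{ for all }t\ge0\},\qquad N\in\mathbb N,
$$
are closed. We will show that they have empty interior.

## 3. Bounded gradients force bounded stretching

The following lemma is our form of Koch's argument.

**Lemma 2.** *Suppose that $F_N$ contains an open ball of radius $2r$. Then there is $A\ge1$ such that $\|D\Phi_t^f\|_\infty\le A$ for all $t\ge0$ and all $f$ in the concentric open ball of radius $r$.*

*Proof.* Fix $\phi\in C_c^\infty(B(0,1))$ with $\int\phi=0$ and $\|\nabla\phi\|_p=r$. No directional derivative of $\phi$ vanishes identically, so $P\mapsto\|P\nabla^\perp\phi\|_p$ is a norm on $2\times2$ matrices. Thus $|P|\le C_\phi\|P\nabla^\perp\phi\|_p$ for every matrix $P$.

Fix $f$ in the smaller ball, a time $t$ and a point $x_0$. For $0<\varepsilon<1$, let $\phi_\varepsilon$ be the periodization of $\varepsilon^{1-2/p}\phi((x-x_0)/\varepsilon)$. Then $\|\phi_\varepsilon\|_E=r$, so $f+\phi_\varepsilon\in F_N$. Also $\phi_\varepsilon\to0$ uniformly as $\varepsilon\to0$. By Lemma 1, $P_\varepsilon:=D\Phi_t^{f+\phi_\varepsilon}$ converges uniformly to $D\Phi_t^f$.

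By rescaling, (2) and the triangle inequality,
$$
\|P_\varepsilon(x_0+\varepsilon\,\cdot)\,\nabla^\perp\phi\|_{L^p(\mathbb R^2)}
=\|P_\varepsilon\nabla^\perp\phi_\varepsilon\|_p
\le N+\|P_\varepsilon\nabla^\perp f\|_p .
$$
Let $\varepsilon\to0$ and use (2) again. This gives $\|D\Phi_t^f(x_0)\nabla^\perp\phi\|_p\le2N$, and hence $|D\Phi_t^f(x_0)|\le2C_\phi N$. ∎

## 4. A dipole prevents bounded stretching

**Lemma 3.** *Let $g\in E$ be smooth and let $A\ge1$. Every neighbourhood of $g$ in $E$ contains an $f$ with $\sup_{t\ge0}\|D\Phi_t^f\|_\infty>A$.*

*Proof.* Fix exponents $1-\frac2p<\alpha<\beta<1$, and a function $0\le\rho\in C_c^\infty(B(0,1))$ with $\int\rho=1$. Let $L$ and $\delta>0$ be parameters with
$$
L\ge2,\qquad 4A^2L^2\delta<1. \tag{3}
$$
Constants denoted by $C$ do not depend on $A$, $L$, $\delta$ or time. Set
$$
a_\pm=\delta\,(L^2,\pm L),\qquad
\rho_\pm(x)=\delta^{-2}\rho\Big(\frac{x-a_\pm}{\delta}\Big),\qquad
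\Gamma=\delta^{2+\alpha},\qquad
\eta=\Gamma(\rho_+-\rho_-).
$$
The two vortices lie in the discs $S_\pm=B(a_\pm,\delta)$. They are at distance about $L\delta$ from each other and about $L^2\delta$ from the origin. Let $f$ be the sum of $g$ and the periodization of $\eta$. Then $f\in E$, and
$$
\|f-g\|_E\le C\delta^{\alpha-1+2/p}\longrightarrow0\qquad\text{as }\delta\to0. \tag{4}
$$

Let $u$ and $\Phi_t$ be the velocity and flow generated by $f$. Suppose that $\|D\Phi_t\|_\infty\le A$ for $0\le t\le T$. We will bound $T$. A $2\times2$ matrix of determinant one has the same norm as its inverse, so both $\Phi_t$ and $\Phi_t^{-1}$ are $A$-Lipschitz.

**Step 1: the triangle.** Define
$$
Z=\Phi_t(0),\qquad X_\pm=\int\big(\Phi_t(x)-Z\big)\rho_\pm(x)\,dx,\qquad \ell=X_--X_+,\qquad Q=X_-\wedge X_+ .
$$
Thus $Q$ is twice the signed area of the triangle formed by the particle $Z$ and the centres of the two vortices. For $x\in S_\pm$ we have $L^2\delta/2\le|x|\le2L^2\delta$. Hence
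$$
\frac{L^2\delta}{2A}\le|\Phi_t(x)-Z|\le2AL^2\delta,\qquad |X_\pm|\le2AL^2\delta,\qquad |Q|\le4A^2L^4\delta^2. \tag{5}
$$
For $x\in S_+$ and $y\in S_-$ we have $L\delta\le|x-y|\le3L\delta$. The vector $\ell$ is the average of $z=\Phi_t(y)-\Phi_t(x)$ with respect to $\rho_+(x)\rho_-(y)\,dx\,dy$. Hence, for all such $x$ and $y$,
$$
|z|\ge\frac{L\delta}{A},\qquad|\ell|\le3AL\delta,\qquad|\ell-z|\le4A\delta. \tag{6}
$$

Split the velocity on $\mathbb R^2$ as $u=v+w$, where
$$
v(t,\xi)=\int_{\mathbb R^2} K\big(\xi-\Phi_t(x)\big)\,\eta(x)\,dx
$$
is the planar velocity field of one copy of the dipole. It is divergence-free and has curl $\eta\circ\Phi_t^{-1}$. By (1), it satisfies $|v|\le\|\eta\|_\infty+\|\eta\|_1\le C$.

**Step 2: the background $w$ is almost affine.** The field $w$ is divergence-free, and $|w|\le C$ by (I). The map $\Phi_t^{-1}$ sends $B(Z,1/A)$ into $B(0,1)$, where $f=g+\eta$. On $B(Z,1/A)$ we therefore have
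$$
\operatorname{curl}w=g\circ\Phi_t^{-1},\qquad|\Delta w|=|\nabla^\perp\operatorname{curl}w|\le A\|\nabla g\|_\infty .
$$
By (II), $[Dw]_{C^\beta}\le CA^2$ on $B(Z,1/(2A))$. This disc contains $\Phi_t(S_\pm)$, by (3) and (5). Put $M=Dw(t,Z)$, so that $\operatorname{tr}M=0$. Taylor's formula and (5) give
$$
\int\big(w(t,\Phi_t(x))-w(t,Z)\big)\rho_\pm(x)\,dx=MX_\pm+e_\pm,\qquad|e_\pm|\le CA^4(L^2\delta)^{1+\beta}. \tag{7}
$$

**Step 3: the dipole propels itself.** The integrals
$$
\iint K\big(\Phi_t(x)-\Phi_t(y)\big)\rho_\pm(x)\rho_\pm(y)\,dx\,dy,
$$
with the same sign in both factors, converge absolutely. They vanish because $K$ is odd. Using oddness once more, we see that $v$ moves the two centres with exactly the same velocity:
$$
\int v(t,\Phi_t(x))\rho_\pm(x)\,dx=V:=\Gamma\iint K\big(\Phi_t(y)-\Phi_t(x)\big)\rho_+(x)\rho_-(y)\,dx\,dy. \tag{8}
$$
By (1) and (6),
$$
\Big|\ell\wedge K(z)-\frac1{2\pi}\Big|=\big|(\ell-z)\wedge K(z)\big|\le\frac{CA^2}{L}.
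$$
By (1) and (5), $|v(t,Z)|\le CA\Gamma/(L^2\delta)$. Since $|\ell|\le3AL\delta$, these two bounds give
$$
\Big|\ell\wedge\big(V-v(t,Z)\big)-\frac{\Gamma}{2\pi}\Big|\le\frac{CA^2}{L}\,\Gamma. \tag{9}
$$

**Step 4: the area grows linearly.** By (7) and (8),
$$
\dot X_\pm=V-v(t,Z)+MX_\pm+e_\pm .
$$
The matrix $M$ does not contribute to $\dot Q$, because
$$
MX_-\wedge X_++X_-\wedge MX_+=(\operatorname{tr}M)\,Q=0.
$$
Therefore
$$
\dot Q=\ell\wedge\big(V-v(t,Z)\big)+e_-\wedge X_++X_-\wedge e_+ .
$$
Insert (5), (7) and (9), and recall that $\Gamma=\delta^{2+\alpha}$. We obtain
$$
\Big|\frac{\dot Q}{\Gamma}-\frac1{2\pi}\Big|\le C\Big(\frac{A^2}{L}+A^5L^6\delta^{\beta-\alpha}\Big),\qquad0\le t\le T. \tag{10}
$$
Choose $L$ large and then $\delta$ small, so that (3) holds and the right side of (10) is at most $1/(4\pi)$. These choices do not depend on $T$. Then $\dot Q\ge\Gamma/(4\pi)$ on $[0,T]$, and the bound on $|Q|$ in (5) yields
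$$
T\le32\pi A^2L^4\delta^{-\alpha}. \tag{11}
$$
So the bound $\|D\Phi_t\|_\infty\le A$ cannot hold for all time. This is true for every sufficiently small $\delta$, and (4) completes the proof. ∎

**Proof of Theorem 1.** Suppose that some $F_N$ has nonempty interior. By Lemma 2, there are an open ball in $E$ and a constant $A$ such that $\sup_t\|D\Phi_t^f\|_\infty\le A$ for every $f$ in the ball. The ball contains a smooth function $g$, which contradicts Lemma 3. Hence every $F_N$ is closed and nowhere dense. The set in Theorem 1 is $E\setminus\bigcup_NF_N$, which is a dense $G_\delta$ by Baire's theorem. ∎

## 5. Proof of Theorem 2

**The rate.** Replace the bound $N$ in the definition of $F_N$ by $N(1+t)^\kappa$. These sets are still closed, and it suffices to show that they have empty interior. Suppose that one of them does not. The proof of Lemma 2 works at a fixed time and gives a bound linear in $N$. It therefore gives a constant $A_0\ge1$ such that
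$$
\|D\Phi_t^f\|_\infty\le A_0(1+t)^\kappa\qquad(t\ge0)
$$
for all $f$ in some open ball. Take a smooth $g$ in this ball.

Since $23\kappa<2/p$, we can choose the exponents in the proof of Lemma 3 with $\beta-\alpha>23\kappa$. Run that proof with
$$
T=\delta^{-1},\qquad A=2A_0\delta^{-\kappa},\qquad L=\delta^{-3\kappa}.
$$
For small $\delta$, the datum $f$ lies in the ball by (4), so $\|D\Phi_t^f\|_\infty\le A$ on $[0,T]$. Condition (3) holds because $A^2L^2\delta=O(\delta^{1-8\kappa})$. The right side of (10) is $O(\delta^\kappa+\delta^{\beta-\alpha-23\kappa})$, which tends to zero. Thus (11) applies and gives $\delta^{-1}=O(\delta^{-\alpha-14\kappa})$ as $\delta\to0$. This is false, since $\alpha+14\kappa<\beta<1$.

**Bounded domains.** Now $\Delta^{-1}$ is the inverse of the Dirichlet Laplacian, and we give $E=W^{1,p}(\Omega)$ the norm $\max(\|f\|_p,\|\nabla f\|_p)$. Fact (I) holds on $\overline\Omega$ with no condition on the mean [9, 12, 14]. Lemma 1 and identity (2) follow as before. In Lemma 2, take $x_0\in\Omega$ and $\varepsilon$ small, and omit the periodization.

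For Lemma 3, translate and dilate $\Omega$ so that it contains $B(0,1)$. Take $g\in C^\infty(\overline\Omega)$ and $f=g+\eta$. Since $\Omega$ need not be convex, we must check the Lipschitz bounds.

We have $|D\Phi_t|\le A$ and $|D\Phi_t^{-1}|\le A$ in $\Omega$. The segment from $Z=\Phi_t(0)$ to a nearest boundary point pulls back to a curve from $0$ to $\partial\Omega$, which has length at least $1$. Hence $B(Z,1/A)\subset\Omega$. It follows that $\Phi_t$ is $A$-Lipschitz on $B(0,1)$ and that $\Phi_t^{-1}$ is $A$-Lipschitz on $B(Z,1/A)$. By (3), the latter disc contains $\Phi_t(S_\pm)$.

These are the only Lipschitz bounds used in Steps 1–4. So (10) and (11) hold in $\Omega$, and the argument for the rate applies unchanged. ∎

## References

1. T. Alazard and A. R. Said, *Generic small-scale creation in the two-dimensional Euler equation*, arXiv:2603.13079 (2026).
2. K. Choi and I.-J. Jeong, *Infinite growth in vorticity gradient of compactly supported planar vorticity near Lamb dipole*, Nonlinear Anal. Real World Appl. 65 (2022), 103470.
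3. T. D. Drivas and T. M. Elgindi, *Singularity formation in the incompressible Euler equation in finite and infinite time*, EMS Surv. Math. Sci. 10 (2023), 1–100.
4. T. D. Drivas, T. M. Elgindi and I.-J. Jeong, *Twisting in Hamiltonian flows and perfect fluids*, Invent. Math. 238 (2024), 331–370.
5. T. M. Elgindi, R. W. Murray and A. R. Said, *On the long-time behavior of scale-invariant solutions to the 2d Euler equation and applications*, Ann. Sci. Éc. Norm. Supér. (2025).
6. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
7. Z. Hani, *Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schrödinger equations*, Arch. Ration. Mech. Anal. 211 (2014), 929–964.
8. I.-J. Jeong, Y. Yao and T. Zhou, *Superlinear gradient growth for 2D Euler equation without boundary*, arXiv:2507.15739 (2025). (Continues the dipole approach of [2].)
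9. T. Kato, *On classical solutions of the two-dimensional non-stationary Euler equation*, Arch. Ration. Mech. Anal. 25 (1967), 188–200.
10. H. Koch, *Transport and instability for perfect fluids*, Math. Ann. 323 (2002), 491–523.
11. A. J. Majda and A. L. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.
12. C. Marchioro and M. Pulvirenti, *Mathematical Theory of Incompressible Nonviscous Fluids*, Springer, 1994.
13. A. Morgulis, A. Shnirelman and V. Yudovich, *Loss of smoothness and inherent instability of 2D inviscid fluid flows*, Comm. Partial Differential Equations 33 (2008), 943–968.
14. W. Wolibner, *Un théorème sur l'existence du mouvement plan d'un fluide parfait, homogène, incompressible, pendant un temps infiniment long*, Math. Z. 37 (1933), 698–726.
15. V. I. Yudovich, *On the loss of smoothness of the solutions of the Euler equations and the inherent instability of flows of an ideal fluid*, Chaos 10 (2000), 705–719.
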